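\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,lmodern,enumerate,cite}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\lpt}{lpt}
\DeclareMathOperator{\lct}{lct}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}
\title{Hitting Longest Cycles and Paths in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph with $n$ vertices.
Write $\lct(D)$ and $\lpt(D)$ for the least number of vertices needed to meet
all longest directed cycles and all longest directed paths of $D$, respectively.
We show that
\begin{itemize}
\item $\lct(D)\le n/2$ for every $D$,
\item $\lct(D)=o(n)$ as the circumference of $D$ tends to infinity, and
\item $\lpt(D)=o(n)$ as the length of a longest path of $D$ tends to infinity.
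\end{itemize}
This gives the asymptotic answer to the problem of destroying longest cycles in digraphs
studied by van Aardt \emph{et al.}, and it extends Thomassen's bound $n/3$
from graphs to all digraphs of large circumference.
More generally, deleting $(\delta+o(1))n$ vertices suffices to push a large circumference $k$
below $(1-\delta)k$, and the coefficient $\delta$ is best possible.
\end{abstract}

\section{Introduction}
Thomassen~\cite{th} showed in 1978 that all longest cycles of a graph can be destroyed
by deleting about a third of its vertices.
Much smaller sets are now known to suffice.
Long, Milans, and Munaro~\cite{lmm} obtained sublinear bounds
for the longest cycles of $2$-connected graphs and the longest paths of connected graphs,
and Norin, Steiner, Thomass\'e, and Wollan~\cite{nstw} lowered these to $\sqrt{8n}$ for graphs of order $n$.
These bounds rest on the fact that the cycles or paths in question pairwise intersect.
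In digraphs this fact fails: a strongly $2$-connected digraph may have arbitrarily many
disjoint longest cycles~\cite{bhmsy}.

All our digraphs are finite and have no loops or parallel arcs, but cycles of length $2$ are allowed.
Paths and cycles are directed, and $\abs{P}$ is the number of vertices of a path $P$.
The \emph{circumference} of a digraph $D$ is the length of its longest cycles, or $0$ if there is no cycle.
We denote by $\lct(D)$ and $\lpt(D)$ the least size of a vertex set that meets
every longest cycle and every longest path of $D$, respectively.
For $Y\subseteq V(D)$, the sets $\partial^+(Y)$ and $\partial^-(Y)$ consist of the
out-neighbors and the in-neighbors of $Y$ that lie outside $Y$.

The directed version of Thomassen's problem was taken up by
van Aardt, Burger, Dunbar, Frick, Llano, Thomassen, and Zuazua~\cite{aardt}:
what proportion of the vertices must be deleted in order to destroy
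all longest cycles of a digraph of circumference $k$?
They showed that the answer is $1/k$ for $k\in\{2,3\}$ and that it exceeds $1/k$ for $k\ge4$.
To our knowledge, it has remained open whether the proportion tends to $0$ with $k$,
and even whether it is at most $1/3$ for large $k$.
For longest paths, the Laborde--Payan--Xuong conjecture predicted a transversal that is an independent set.
It was recently disproved~\cite{awz}, and we know of no earlier sublinear bound on $\lpt(D)$.

We prove that the proportion is at most $1/2$ for every $k$ (Theorem~\ref{thm:half})
and that it tends to $0$ (Theorem~\ref{thm:cycles}).
Theorem~\ref{thm:cycles} also determines asymptotically the cost of reducing the circumference by any fixed factor.
Theorem~\ref{thm:paths} is the corresponding sublinear bound for longest paths.
The main tool is Theorem~\ref{thm:merge}.
It says that, in a digraph with arbitrarily weak linear expansion,
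boundedly many disjoint paths avoiding a small reserved set
can be merged into one cycle with almost no loss.

Taking a long path as a candidate transversal,
and showing that either a small cut exists or many connections allow longer cycles to be built,
is a technique from the undirected setting; see Rautenbach and Sereni~\cite{rs} and also~\cite{lmm}.
Joining the paths of a linear forest through a reserved linking structure
is part of the work of Dragani\'c \emph{et al.}~\cite{dmmps} on undirected expanders,
and Ren, Xue, and Yang~\cite{rxy} reassemble a directed cycle along parallel connections for a different purpose.
Our proofs use no result from these papers and are self-contained.

\section{Results}
Our first lemma is a variant of the search argument by which
Buci\'c \emph{et al.}~\cite{bhmsy} find long cycles in directed expanders.
Kintali~\cite{ki} obtained related separators from a bound on the circumference.

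\begin{lemma}\label{lem:search}
Let $k,s\ge2$ be integers, and let $D$ be a digraph of circumference at most $k$
in which some vertex can reach at least $s$ vertices, itself included.
Then there are a set $Z$ of at most $k-1$ vertices and sets $Y_1,\ldots,Y_j\subseteq V(D)\setminus Z$ such that
$\abs{Y_i}\le s-1$ and $\partial^+(Y_i)\subseteq Z$ for every $i$, and $\abs{Y_1\cup\dots\cup Y_j}\ge s-1$.
\end{lemma}
\begin{proof}
Let $P:v_1\ldots v_h$ be a longest path with the property that
$v_h$ can reach at least $s$ vertices in $D-\{v_1,\ldots,v_{h-1}\}$.
For each out-neighbor $u$ of $v_h$ outside $P$, let $Y_u$ be the set of vertices that $u$ can reach in $D-V(P)$.
The union of these sets has at least $s-1$ vertices.
By the choice of $P$, each of them has at most $s-1$ vertices.
Every arc leaving $Y_u$ ends at some $v_i$, and it closes a cycle of length at least $h-i+2$.
Hence we can take $Z=\{v_i: i\ge h-k+2\}$.
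\end{proof}

\noindent The lemma already gives a bound that holds for every circumference.
Disjoint cycles of length $2$ show that it is sharp.

\begin{theorem}\label{thm:half}
If $D$ is a digraph of order $n$, then $\lct(D)\le n/2$.
\end{theorem}
\begin{proof}
Fix $k\ge2$.
We show by induction on $n$ that, if $D$ has circumference at most $k$,
then at most $n/2$ vertices suffice to meet all its cycles of length $k$.
We may assume that there is such a cycle.
Apply Lemma~\ref{lem:search} with $s=k$, and let $Y=Y_1\cup\dots\cup Y_j$.
A cycle of length $k$ that meets $Y_i$ cannot stay inside $Y_i$, so it meets $Z$.
Thus $Z$, together with the set given by induction for $D-(Y\cup Z)$, meets all cycles of length $k$.
Since $\abs{Z}\le k-1\le\abs{Y}$, this union has at most
$\abs{Z}+(n-\abs{Y}-\abs{Z})/2\le n/2$ vertices.
\end{proof}

\noindent For $0<\alpha\le1$, a digraph of order $N\ge2$ is an \emph{$\alpha$-expander} if
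$\abs{\partial^+(Y)}\ge\alpha\abs{Y}$ and $\abs{\partial^-(Y)}\ge\alpha\abs{Y}$
for every set $Y$ of at most $N/2$ vertices.
Such a digraph is strongly connected.
The next two lemmas are standard in spirit.

\begin{lemma}\label{lem:decomp}
\mbox{}
\begin{enumerate}[(a)]
\item An $\alpha$-expander of order $N$ has circumference greater than $\alpha N/4$.
\item For all $\theta,\varepsilon\in(0,1]$ there is an $\alpha>0$ with the following property.
If $k\ge2/\theta$ and $D$ has order $n$ and circumference at most $k$,
then there is a set $X_0$ of at most $\varepsilon n$ vertices such that
every strong component of $D-X_0$ of order at least $\theta k$
is an $\alpha$-expander of order at most $4k/\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be strongly connected, of order $N\ge2$ and circumference at most $k$.
Apply Lemma~\ref{lem:search} with $s=\lfloor N/2\rfloor+1$,
and take a minimal subfamily of the sets $Y_i$ whose union $Y$ has at least $N/4$ vertices.
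Then
\begin{equation}\label{eq:sep}
N/4\le\abs{Y}\le N/2\qquad\text{and}\qquad\abs{\partial^+(Y)}<k.
\end{equation}
This proves (a), and (a) implies the bound on the order in (b).

For (b), repeat the following step as long as some strong component $H$ of order $N\ge\theta k$
is not an $\alpha$-expander; neighborhoods are taken in $H$.
If $N>4k/\alpha$, take $Y$ as in~\eqref{eq:sep}, delete $\partial^+(Y)$, and charge $4k/N$ to each vertex of $Y$.
Otherwise take a set $Y$ that violates the definition of an $\alpha$-expander,
delete its small neighborhood, and charge $\alpha$ to each vertex of $Y$.
The charges pay for the deleted vertices.
Whenever a vertex is charged, the order of its strong component drops by a factor of at least $2$.
So each vertex pays at most $2\alpha$ in steps of the first kind
and at most $\alpha\bigl(1+\log_2\frac{4}{\alpha\theta}\bigr)$ in steps of the second kind.
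For small $\alpha$ the sum is at most $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:short}
For all $\alpha,\mu\in(0,1]$ there is an integer $t=t(\alpha,\mu)$ with the following property.
If $A$, $B$, and $Z$ are sets of vertices of an $\alpha$-expander $D$ of order $N$
with $\abs{A},\abs{B}\ge\mu N$ and $\abs{Z}\le\alpha\mu N/4$,
then $D-Z$ contains a path from $A$ to $B$ with at most $t$ vertices.
\end{lemma}
\begin{proof}
Let $A_i$ be the set of vertices at distance at most $i$ from $A\setminus Z$ in $D-Z$.
We have $\abs{A_0}\ge\mu N/2$.
If $\abs{A_i}\le N/2$, then $\abs{A_{i+1}}\ge(1+\alpha)\abs{A_i}-\abs{Z}\ge(1+\alpha/2)\abs{A_i}$.
So $\abs{A_i}>N/2$ for some $i$ that depends only on $\alpha$ and $\mu$.
The same holds for the vertices at distance at most $i$ to $B\setminus Z$, and the two sets intersect.
\end{proof}

\noindent We next describe the structures from which long cycles will be assembled.
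Let $D$ be a digraph of order $N$, let $S$ be a path in $D$,
let $\mathcal{F}$ be a family of disjoint paths in $D-V(S)$, and let $F$ be the union of their vertex sets.
A \emph{link} is a path with at least one arc whose ends lie in $F\cup V(S)$ and whose inner vertices do not.
A \emph{bundle} is a set of pairwise disjoint links.
A \emph{segment} is a subpath of a member of $\mathcal{F}$, divided into three consecutive parts:
its \emph{entrance}, its \emph{core}, which may be empty, and its \emph{exit}.
A \emph{route} is an alternating sequence
\[\mathcal{B}_0,J_1,\mathcal{B}_1,\ldots,J_j,\mathcal{B}_j\qquad(j\ge1)\]
of bundles and segments such that
the links of $\mathcal{B}_0$ start in $S$,
the links of $\mathcal{B}_j$ end in $S$,
and, for $1\le i\le j$,
the links of $\mathcal{B}_{i-1}$ end in the entrance of $J_i$
and the links of $\mathcal{B}_i$ start in the exit of $J_i$.
A \emph{$(c,q)$-system} for $(S,\mathcal{F})$ is a collection of routes
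in which all segments are pairwise disjoint,
there are at most $q$ bundles altogether,
and every bundle consists of at least $cN$ links with at most $q$ vertices each.

A bounded set of vertices, chosen before $\mathcal{F}$ is known, is enough to close any such system into a cycle.

\begin{lemma}\label{lem:close}
For all $\alpha,c\in(0,1]$ and $q\ge1$ there is an $h$ such that the following holds for large $N$.
For every path $S$ in an $\alpha$-expander $D$ of order $N$, there is a set $K$ of at most $h$ vertices such that,
for every family $\mathcal{F}$ of disjoint paths in $D-(V(S)\cup K)$ and every $(c,q)$-system for $(S,\mathcal{F})$,
some cycle of $D$ contains all cores of the system.
\end{lemma}
\begin{proof}
We may assume that $\abs{S}\ge cN$, since otherwise only the empty system exists.
Set
\[\mu=\frac{c}{32q^2},\qquad t=t(\alpha,\mu),\qquad \varphi=q(t+4),\qquad
p=\left\lceil\frac{16(2\varphi+1)}{\alpha\mu}\right\rceil.\]
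Divide $S$ into consecutive \emph{pieces} $S_1,\ldots,S_p$,
each of order between $\abs{S}/(2p)$ and $2\abs{S}/p$.
For every triple $(A,B,Z)$ of unions of pieces with $\abs{A},\abs{B}\ge\mu N$ and $\abs{Z}\le\alpha\mu N/8$,
choose a path from $A$ to $B$ in $D-Z$ with at most $t$ vertices, and call it the \emph{connector} of the triple.
There are at most $8^p$ triples, so for large $N$ Lemma~\ref{lem:short} lets us make the connectors pairwise disjoint.
Let $K$ be the union of their vertex sets, and let $h=8^pt$.

Consider a non-empty $(c,q)$-system.
Greedily select $\lceil8\mu N\rceil$ links from each bundle so that all selected links are pairwise disjoint and avoid $K$.
This is possible because every bundle has at least $cN$ disjoint links and $q^2\lceil 8\mu N\rceil+h<cN$.
Discard the other links.

Order the routes cyclically. We join each route to the next one, in turn.
Each step will declare at most $t+4$ pieces to be \emph{used}, so at most $\varphi$ pieces are ever used.
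In the current step, let $Z$ be the union of the used pieces; then $\abs{Z}\le2\varphi N/p\le\alpha\mu N/8$.
Let $A$ be the union of all pieces $S_{i+1}$ such that $S_i$ and $S_{i+1}$ are unused
and some link of the last bundle of the current route ends in $S_i$.
Let $B$ be the union of all pieces $S_{j-1}$ such that $S_{j-1}$ and $S_j$ are unused
and some link of the first bundle of the next route starts in $S_j$.
Then
\[\abs{A},\abs{B}\ge\left(\frac{8\mu Np}{2\abs{S}}-2\varphi-1\right)\frac{\abs{S}}{2p}\ge\mu N.\]
Suppose that the connector of $(A,B,Z)$ runs from $S_{i+1}$ to $S_{j-1}$.
Choose a link of the last bundle that ends in $S_i$ and a link of the first bundle that starts in $S_j$.
There is a path from the end of the former to the start of the latter
whose vertices lie on the connector or in $S_i\cup S_{i+1}\cup S_{j-1}\cup S_j$.
Declare these four pieces, and all pieces met by the connector, to be used.

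The set $Z$ grows in every step, so no connector is taken twice.
Hence the joining paths are pairwise disjoint, and they lie in $V(S)\cup K$.
Take an arbitrary link from each remaining bundle, and join consecutive links inside the segment between them.
Together with the joining paths, this gives a cycle through all cores.
\end{proof}

\noindent The following lemma is the heart of the paper. Its proof has this outline.
The short walks from $S$ to $S$ through $F$ fall into boundedly many types.
Each type cuts a part of $F$ into short segments and strings them into routes,
and within one type no closed loop can arise.
A type may have to pass through parts of $F$ that belong to earlier types.
It does so by destroying the routes in its way.
This is harmless because earlier types use far more routes, with far shorter segments.

\begin{lemma}\label{lem:system}
For all $\alpha,\sigma,\eta\in(0,1]$ and $r\ge1$ there are $c>0$ and $q$ such that the following holds for large $N$.
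Let $S$ be a path with $\abs{S}\ge\sigma N$ in an $\alpha$-expander $D$ of order $N$,
and let $\mathcal{F}$ be a family of at most $r$ disjoint paths in $D-V(S)$.
Then there is a $(c,q)$-system for $(S,\mathcal{F})$ whose cores contain all but at most $\eta N$ vertices of $F$.
\end{lemma}
\begin{proof}
Set
\[\beta=\frac{\eta}{16},\qquad\mu=\min\{\sigma,\beta\},\qquad t=t(\alpha,\mu),\qquad T=2t,\qquad
\Gamma=\frac{8t}{\alpha\mu}.\]

\medskip
\noindent\emph{Step 1: walks.}
If $U\subseteq F$ and $\abs{U}\ge\mu N$, then repeated use of Lemma~\ref{lem:short} gives
more than $\alpha\mu N/(4t)$ disjoint paths from $U$ to $S$,
each having at most $t$ vertices and only its last vertex in $S$.
Start with $U=F$, remove the first vertices of these paths from $U$, and repeat until $\abs{U}<\mu N$.
There are at most $\Gamma/2$ rounds.
Do the same for paths from $S$ to $F$, and concatenate.
For all but at most $2\beta N$ vertices $v\in F$, we obtain a walk $W_v$ from $S$ to $S$ through $v$
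that has at most $T$ vertices and no inner vertex in $S$.
Every vertex of $D$ lies on $W_v$ for at most $\Gamma$ choices of $v$.
The vertices $v$ that have a walk are called \emph{live}; some of them will be discarded below.

\medskip
\noindent\emph{Step 2: cells and constants.}
Number the vertices of $F$ by $1,\ldots,\abs{F}$, one path after the other and along each path.
An \emph{$i$-cell} is a non-empty intersection of a member of $\mathcal{F}$
with a set of the form $\{x:(z-1)N<2^ix\le zN\}$, where $z$ is an integer.
We only use levels $i$ with $2^i\ge r$ that are bounded independently of $N$.
So there are at most $2^{i+1}$ cells of level $i$.
Each of them is a path with at most $2^{1-i}N$ vertices and is the union of at most two $(i+1)$-cells.

Given a level $a$, define the following constants in order; $g$, $w$, and $f(a)$ are integers.
\begin{align*}
&m=2^{(a+2)T}, && g\ge1\ \text{ with }\ mT^22^{6-g}\le\beta,\\
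&s=\lceil2mT/\beta\rceil, && u^*=a+smg,\\
&\rho=\beta/(m2^{u^*+1}), && q_0=2^{u^*+2},\\
&w\ge u^*\ \text{ with }\ \Gamma q_0T2^{1-w}\le\rho/2, && c_1=\rho\,2^{-(w+2)T-1},\\
&c_2=3^{-3T^2}c_1, && f(a)\ge w\ \text{ with }\ \Gamma2^{1-f(a)}\le c_2/3.
\end{align*}
Let $a_0=\lceil\log_2r\rceil$ and $a_{i+1}=f(a_i)$.
For two vertices of $F$, there is at most one $i$ such that they lie in the same $a_i$-cell but in different $a_{i+1}$-cells.
Each walk contains at most $T^2$ pairs of vertices.
Hence, for some $i<\lceil T^2/\beta\rceil$, at most $\beta N$ of the walks contain such a pair.
Fix $a=a_i$ and $b=f(a)$, together with the constants belonging to $a$,
and discard the vertices $v$ whose walks contain such a pair.
For every live $v$ we now have:
\begin{equation}\label{eq:gap}
\text{vertices of $W_v$ in the same $a$-cell lie in the same $b$-cell.}
\end{equation}
Only boundedly many values of $a$ can occur.
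It therefore suffices to find a $(c,q)$-system with
\[c=\frac{c_2}{\Gamma T}\qquad\text{and}\qquad q=q_0(T+1).\]

\medskip
\noindent\emph{Step 3: chains, types, and owners.}
Cutting $W_v$ at its visits to $F$ gives a sequence of links $L_0,\ldots,L_j$ with $1\le j\le T$.
In such a sequence, the $i$th \emph{junction} consists of the last vertex of $L_{i-1}$ and the first vertex of $L_i$.
If the junctions $i<i'$ lie in the same $a$-cell, we may \emph{shortcut} the sequence by deleting $L_i,\ldots,L_{i'-1}$.
The \emph{chains of $v$} are the original sequence and all sequences obtained from it by repeated shortcutting.
The two vertices of a junction of a chain need not be equal, but by~\eqref{eq:gap} they lie in the same $b$-cell.
The \emph{type} of a chain is the sequence of the $a$-cells that contain its junctions.
There are at most $m$ types.
List them as $\tau_1,\tau_2,\ldots$ in order of non-decreasing length.

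A type $\tau$ \emph{visits} a cell $X$ if some live vertex has a chain of type $\tau$ with a junction in $X$.
We call such a live vertex a \emph{witness} for $(\tau,X)$.
As long as there are a type $\tau$ and a $u^*$-cell $X$ for which $(\tau,X)$ has at least one but fewer than $\rho N$ witnesses,
discard these witnesses.
At most $m2^{u^*+1}\rho N=\beta N$ vertices are discarded in this way.
From now on the set of live vertices is fixed.
It contains all but at most $4\beta N$ vertices of $F$, and
\begin{equation}\label{eq:witness}
\text{if $\tau$ visits a cell $X$ of level at most $u^*$, then $(\tau,X)$ has at least $\rho N$ witnesses.}
\end{equation}

Let $d_\ell(i)$ be $2^{-i}$ times the number of $i$-cells visited by $\tau_\ell$.
This is a non-increasing function of $i$ with values in $[0,2]$.
Hence there is a level $u\in\{a,a+mg,\ldots,a+(s-1)mg\}$ with
$\sum_\ell\bigl(d_\ell(u)-d_\ell(u+mg)\bigr)\le2m/s\le\beta/T$.
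Set
\[u_\ell=u+(m+1-\ell)g\qquad\text{and}\qquad e_\ell=d_\ell(u)-d_\ell(u_\ell).\]
Then $u+g\le u_\ell\le u^*$ and
\begin{equation}\label{eq:regular}
\sum_\ell e_\ell\le\frac{\beta}{T}.
\end{equation}
A $u$-cell that is visited by some type is \emph{owned} by the first type that visits it.
Every live vertex lies in an owned cell.

\begin{claim}\label{claim:rank}
If the $u$-cell $U$ is owned by $\tau_\ell$, then the $a$-cell containing $U$ occurs exactly once in $\tau_\ell$.
\end{claim}
\noindent Indeed, take a chain of type $\tau_\ell$ of a live vertex with a junction in $U$.
If a second junction lay in the same $a$-cell, then it would lie in $U$ by~\eqref{eq:gap}.
Shortcutting would then give a chain of a shorter, and hence earlier, type with a junction in $U$.
This proves the claim.
The position of this $a$-cell in $\tau_\ell$ is called the \emph{rank} of $U$.

\medskip
\noindent\emph{Step 4: ribbons.}
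A \emph{ribbon} is a set of at least $c_1N$ chains of distinct live vertices
whose junctions run through the same sequence of $w$-cells.
These $w$-cells are the \emph{windows} of the ribbon.
All chains of a ribbon have the same type.

Consider all pairs $(\ell,X)$ where $X$ is a $u_\ell$-cell that is visited by $\tau_\ell$
and lies in a $u$-cell owned by $\tau_\ell$.
There are at most $2^{u_\ell+1}$ such pairs for each $\ell$, and at most $q_0$ in total.
For each of them in turn, we choose a ribbon of type $\tau_\ell$ with a window in $X$,
in such a way that different ribbons have no common window.
To see that this can be done, note that at most $\Gamma q_0T2^{1-w}N\le\rho N/2$ of the walks
meet a window of an earlier ribbon.
By~\eqref{eq:witness}, at least $\rho N/2$ witnesses for $(\tau_\ell,X)$ have walks that meet no such window.
Choose one witnessing chain for each of them.
There are at most $2^{(w+2)T}$ sequences of $w$-cells, so at least $c_1N$ of these chains form a ribbon.

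A window of a ribbon of type $\tau_\ell$ is \emph{active} if it lies in a $u$-cell owned by $\tau_\ell$.
Otherwise it lies in a $u$-cell owned by an earlier type, and it is \emph{passive}.
We use the same two words for the corresponding junctions.
By Claim~\ref{claim:rank}, an active window occurs only once in the sequence of its ribbon.
The active junctions divide the link positions of the ribbon into intervals, which we call \emph{legs}.
As long as two passive junctions within one leg lie in the same window, we shortcut all chains of the ribbon there.
This does not affect the active windows.

\begin{claim}\label{claim:bundles}
We can assign to every link position of a ribbon a bundle of at least $cN$ links,
taken from that position of its chains, such that the following hold.
\begin{enumerate}[(i)]
\item Every active window $\Omega$ can be divided into an initial part $\Omega^-$ and a final part $\Omega^+$
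such that the bundle departing from $\Omega$ starts in $\Omega^-$ and the bundle arriving at $\Omega$ ends in $\Omega^+$.
\item For every passive junction there is a segment with empty core inside its window
such that the arriving bundle ends in the entrance and the departing bundle starts in the exit.
These segments are pairwise disjoint.
\end{enumerate}
\end{claim}
\noindent To prove this, let $\Omega$ be a window of the ribbon.
By~\eqref{eq:gap}, each chain of the ribbon uses a single $b$-cell of $\Omega$.
The \emph{span} in $\Omega$ of a set of chains is the smallest subpath of $\Omega$ that contains their $b$-cells.
Any one $b$-cell is used by at most $\Gamma2^{1-b}N\le c_2N/3$ chains.
Therefore every set $\mathcal{A}$ of at least $c_2N$ chains can be \emph{split in $\Omega$}
into an early part and a late part, each of size at least $\abs{\mathcal{A}}/3$,
such that the span of the early part precedes the span of the late part.
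If two sets are split in $\Omega$, then the early part of one of them precedes the late part of the other.
So any two sets of at least $c_2N$ chains can be given disjoint spans in $\Omega$
by shrinking each of them by a factor of at most $3$.

We now shrink sets of chains in three stages.
First, start with the whole ribbon and go through its active windows in order.
At each of them, split the current set, give the late part to the arriving leg, and continue with the early part.
The last leg receives what remains.
This secures the order required in (i).
Second, for every two legs and every window, shrink the sets of the two legs so that their spans are disjoint.
Third, start with the set of one leg and go through the passive junctions of that leg in order.
At each of them, split the current set in the window of the junction,
give the early part to the arriving link position, and continue with the late part.
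The last position of the leg receives what remains.
Do this for every leg.

For a passive junction, take as its segment the span that the set of its leg had after the second stage.
Two passive junctions in the same window belong to different legs, so (ii) holds.
Every set has been shrunk at most $T+T^2+T\le3T^2$ times.
Thus all sets that occur have at least $c_2N$ chains, as was needed for splitting.
Finally, a link meets the walks of at most $\Gamma T$ live vertices.
So the set of each position yields at least $c_2N/(\Gamma T)=cN$ pairwise disjoint links.
This proves Claim~\ref{claim:bundles}.

\medskip
\noindent\emph{Step 5: routes.}
Let $U$ be a $u$-cell owned by $\tau_\ell$.
All active windows in $U$ belong to ribbons of type $\tau_\ell$.
For every two active windows $\Omega$ and $\Omega'$ that are consecutive along $U$,
form the segment with entrance $\Omega^+$ and exit $\Omega'^-$ whose core consists of the vertices between $\Omega$ and $\Omega'$.
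We call it a \emph{gap} of type $\ell$.
Distinct gaps are disjoint.
We let this gap follow the leg that arrives at $\Omega$ and precede the leg that departs from $\Omega'$.

In this way legs and gaps are arranged in disjoint alternating sequences.
Both windows of a gap lie in one $u$-cell,
and a leg between two active windows leads to a $u$-cell of strictly larger rank.
Hence no sequence closes up, and each contains at most $T$ gaps, all of the same type.
A maximal sequence that contains a gap is a \emph{thread}.
A thread is \emph{complete} if its first leg starts in $S$ and its last leg ends in $S$.
An incomplete thread starts at the first active window of a $u$-cell or ends at the last one.
So at most $2^{u+2}$ threads are incomplete.

A gap of type $\ell$ is \emph{short} if its two windows lie in the same $u_\ell$-cell or in consecutive ones.
Its core then has at most $2^{2-u_\ell}N$ vertices.
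We \emph{keep} a thread if it is complete, all its gaps are short, and none of their cores contains a passive window.
With the bundles and segments of Claim~\ref{claim:bundles}, every kept thread is a route.
No passive window meets a gap of a kept thread, so all segments of these routes are pairwise disjoint.
Thus the kept threads form a $(c,q)$-system.

\medskip
\noindent\emph{Step 6: the loss.}
Fix $\ell$, and consider the $u_\ell$-cells inside the $u$-cells owned by $\tau_\ell$.
Call such a cell \emph{empty} if $\tau_\ell$ does not visit it.
A $u$-cell contains at most $2^{u_\ell-u}$ cells of level $u_\ell$,
so there are at most $2^{u_\ell}d_\ell(u)-2^{u_\ell}d_\ell(u_\ell)=2^{u_\ell}e_\ell$ empty cells.
By Step~4, each of the other cells contains an active window.

Let $x$ be a vertex of a $u$-cell $U$ owned by $\tau_\ell$
that lies neither in an active window nor in the core of a short gap.
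Then the $u_\ell$-cell of $x$ is empty, or is next to an empty cell, or is the first or last one of $U$.
The number of such vertices $x$ is at most
\begin{equation}\label{eq:loss1}
\bigl(3\cdot2^{u_\ell}e_\ell+2^{u+2}\bigr)2^{1-u_\ell}N\le\bigl(6e_\ell+2^{3-g}\bigr)N.
\end{equation}

Next we count the threads with gaps of type $\ell$ that are not kept.
At most $2^{u+2}\le2^{u_\ell-g+2}$ of them are incomplete.
The core of a gap that is not short contains an empty cell, so there are at most $2^{u_\ell}e_\ell$ such gaps.
A passive window in a cell owned by $\tau_\ell$ belongs to a ribbon of a later type,
so there are at most $T\sum_{\ell'>\ell}2^{u_{\ell'}+1}\le T2^{u_\ell-g+2}$ such windows.
Altogether, at most $2^{u_\ell}(e_\ell+T2^{3-g})$ of these threads are not kept.
The cores of their short gaps contain at most
\begin{equation}\label{eq:loss2}
2^{u_\ell}\bigl(e_\ell+T2^{3-g}\bigr)\cdot T2^{2-u_\ell}N=\bigl(4Te_\ell+T^22^{5-g}\bigr)N
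\end{equation}
vertices.

By~\eqref{eq:regular} and the choice of $g$,
the sum of~\eqref{eq:loss1} and~\eqref{eq:loss2} over all $\ell$ is at most $11\beta N$.
The windows contain at most $q_0T2^{1-w}N\le\beta N$ vertices,
and at most $4\beta N$ vertices of $F$ lie outside the owned cells.
Hence the cores of our system miss at most $16\beta N=\eta N$ vertices of $F$.
\end{proof}

\noindent The last two lemmas combine to give the merging theorem.

\begin{theorem}\label{thm:merge}
For all $\alpha,\eta\in(0,1]$ and $r\ge1$, every $\alpha$-expander $D$ of sufficiently large order $N$
has a set $R$ of at most $\eta N$ vertices with the following property.
For every family of at most $r$ disjoint paths in $D-R$,
some cycle of $D$ contains all but at most $\eta N$ of their vertices.
\end{theorem}
\begin{proof}
Let $\sigma=\min\{\alpha/4,\eta/2\}$.
By Lemma~\ref{lem:decomp}(a), there is a path $S$ with $\lceil\sigma N\rceil$ vertices.
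Take $c$ and $q$ from Lemma~\ref{lem:system} and then $K$ from Lemma~\ref{lem:close}.
The set $R=V(S)\cup K$ has at most $\eta N$ vertices when $N$ is large.
Given the paths, Lemma~\ref{lem:system} provides a $(c,q)$-system, and Lemma~\ref{lem:close} provides the cycle.
\end{proof}

\noindent We come to our main result. Its case $\delta=0$ says that $\lct(D)\le\varepsilon n$.

\begin{theorem}\label{thm:cycles}
For all $\delta\in[0,1)$ and $\varepsilon\in(0,1]$ there is a $k_0$ such that the following holds.
Every digraph $D$ of order $n$ and circumference $k\ge k_0$ has disjoint sets of vertices $A$ and $X$
with $\abs{A}\le\delta n$ and $\abs{X}\le\varepsilon n$ such that
$D[A]$ has circumference at most $\delta k$ and $D-(A\cup X)$ has circumference less than $(1-\delta)k$.
\end{theorem}
\begin{proof}
Let $\theta=1-\delta$.
Apply Lemma~\ref{lem:decomp}(b) with $\theta$ and $\varepsilon/2$ to obtain $\alpha$ and $X_0$.
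Let $\eta=\min\{\alpha,\varepsilon\}/8$ and $r=\lceil3/\theta\rceil+2$.
Every cycle of $D-X_0$ lies in a strong component,
and components of order less than $\theta k$ need no attention.

Let $H$ be one of the other components, of order $N$ and circumference $k_H\le\min\{k,N\}$.
If $k_0$ is large, then Theorem~\ref{thm:merge} applies to $H$ and gives a set $R$.
Let $p=\lfloor\delta k_H+\eta N\rfloor+1$.
Since $N\le4k/\alpha$, we have $p\le3k$.
We remove disjoint paths from $H-R$ as follows.
As long as fewer than $p$ vertices have been removed and a cycle of length at least $\theta k$ remains,
remove a path along this cycle.
The path takes all vertices of the cycle, or just enough of them to bring the total to $p$.
All paths but the last have at least $\theta k$ vertices, so at most $r-1$ paths are removed.

Suppose that a cycle $C$ of length at least $\theta k$ remains at the end.
Then $p$ vertices were removed.
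Theorem~\ref{thm:merge}, applied to the removed paths and a spanning path of $C$,
gives a cycle in $H$ of length at least
\[p+\theta k-\eta N>\delta k_H+(1-\delta)k\ge k_H,\]
which is impossible.

Put $\lfloor\delta k_H\rfloor$ of the removed vertices into $A$, or all of them if there are fewer.
Put the others, of which there are at most $\eta N+2$, into $X$, together with $R$.
Do this for every $H$, and add $X_0$ to $X$.
Then $D-(A\cup X)$ has no cycle of length at least $\theta k$.
The set $A$ has at most $\delta\min\{k,N\}$ vertices in each component $H$,
which gives both assertions about $A$.
Finally, $\abs{X}\le\bigl(\varepsilon/2+2\eta+2/(\theta k)\bigr)n\le\varepsilon n$ for large $k_0$.
\end{proof}

\noindent In a disjoint union of complete digraphs of order $k$,
more than $\delta n$ vertices have to be deleted to bring the circumference below $(1-\delta)k$.
So the total $(\delta+\varepsilon)n$ in Theorem~\ref{thm:cycles} is best possible up to the term $\varepsilon n$.
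Taking $\delta=0$ and $\varepsilon=1/3$ shows that Thomassen's bound holds for all digraphs of large circumference.
Our proof gives only an enormous value of $k_0$,
and it does not decide whether $\lct(D)\le n/3$ holds whenever the circumference is at least $3$.

A longest path may pass through many strong components.
To treat paths, we therefore combine Theorem~\ref{thm:merge} with a layering of these components.

\begin{theorem}\label{thm:paths}
For every $\varepsilon>0$ there is a $k_0$ such that
$\lpt(D)\le\varepsilon n$ for every digraph $D$ of order $n$ whose longest paths have at least $k_0$ vertices.
\end{theorem}
\begin{proof}
It suffices to prove the bound $5\varepsilon n$ for $\varepsilon\le1/3$.
Let $k$ be the order of a longest path, and assume that $k$ is large.
The circumference of $D$ is at most $k$.
Let $J=\lceil1/\varepsilon\rceil$ and $\theta=\varepsilon^{4J}$,
and take $\alpha$ and $X_0$ from Lemma~\ref{lem:decomp}(b).
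Below, a component is a strong component of $D-X_0$.
For a component $H$ of order $N\ge\theta k$,
let $R_H$ be the set given by Theorem~\ref{thm:merge} with $\eta=\alpha\theta/4$ and $r=2$.
Note that $\eta N\le\min\{\varepsilon N,\theta k\}$.
For smaller components, let $R_H=\emptyset$.
Let $X_1$ be the union of the sets $R_H$, and let $\ell(H)$ be the order of a longest path of $H-R_H$.

By the pigeonhole principle, there is a $j\in\{1,\ldots,J\}$ such that, for $\lambda=\varepsilon^{4j}k$,
the union $X_2$ of the components with $\lambda\le\ell(H)<\lambda/\varepsilon^4$ has at most $\varepsilon n$ vertices.
Call $H$ \emph{big} if $\ell(H)\ge\lambda/\varepsilon^4$.
Since $\lambda\ge\theta k$, Theorem~\ref{thm:merge} applies to every big component, with an error of at most $\lambda$.
For each big $H$, choose a path $P_H$ in $H-R_H$ with $\lceil2\lambda/\varepsilon^2\rceil\le\varepsilon\,\ell(H)$ vertices.
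Let $X_3$ be the union of the vertex sets of these paths.

The \emph{level} of a component $H$ is the largest order of a path in $D-X_0-V(H)$
whose last vertex has an out-neighbor in $H$, or $0$ if there is no such path.
For $0\le i<J$, let $U_i$ be the union of the components whose level lies in $[2i\lambda,(2i+2)\lambda)$.
Fix an $i$ with $\abs{U_i}\le\varepsilon n$, and let $X_4=U_i$.
Each of the sets $X_0,\ldots,X_4$ has at most $\varepsilon n$ vertices.
Suppose that a longest path $L$ avoids all of them.

A non-empty intersection of $L$ with a component is a subpath of $L$, which we call a \emph{passage}.
For a passage $Q$, let $p(Q)$ be the number of vertices of $L$ before $Q$.
We claim that
\begin{equation}\label{eq:passage}
\text{if $p(Q)\le\lambda/\varepsilon^2$, then $\abs{Q}\le\lambda$.}
\end{equation}
Otherwise the component $H$ of $Q$ is big, because $L$ avoids $X_1$ and $X_2$.
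Some cycle $C$ of $H$ then contains all but at most $\lambda$ vertices of the disjoint paths $P_H$ and $Q$.
In particular, $C$ meets $Q$.
Let $x$ be the last vertex of $Q$ on $C$.
Run through all of $C$ so as to end at $x$, and continue along $L$.
This is a path with at least $k-p(Q)+\abs{P_H}-\lambda>k$ vertices, and~\eqref{eq:passage} follows.

We have $(2i+1)\lambda\le\lambda/\varepsilon^2<k$.
So by~\eqref{eq:passage} there is a passage $Q$ with $2i\lambda\le p(Q)<(2i+1)\lambda$, and $\abs{Q}\le\lambda$.
Let $H$ be its component, and let $y$ be the level of $H$.
The part of $L$ before $Q$ shows that $y\ge p(Q)$.
A path that defines the level of $H$ contains no vertex that can be reached from $H$ in $D-X_0$.
Hence it can be extended through $H$ to the last vertex of $Q$, and then along $L$.
This gives $y+1+(k-p(Q)-\abs{Q})\le k$, and so $y<p(Q)+\lambda$.
Therefore $y\in[2i\lambda,(2i+2)\lambda)$, and $Q$ lies in $X_4$, a contradiction.
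\end{proof}

\end{document}
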